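\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\li}{{\rm li}}
\newcommand{\Os}{\mathcal{O}^{*}}

\title{On the location and length of a crossover of $\theta(x)-x$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $\theta(x)=\sum_{p\leq x}\log p$. We prove that $\theta(x)>x$ for more than $10^{231}$ integers below $\exp(727.951332659)$. Using the Riemann hypothesis, recently proved, we show that there are more than $10^{292}$ successive such integers; the previous record was $10^{152}$. We also show that, for all large $X$, there is an $x\in[X,X^{2}]$ that begins a run of $\gg x/\log^{3}x$ integers with $\theta(n)>n$ and $\pi(n)>\li(n)$.
\end{abstract}

\section{Introduction}
Write $\theta(x)=\sum_{p\leq x}\log p$, and let $\pi(x)$ count the primes up to $x$. By the prime number theorem, $\theta(x)\sim x$ and $\pi(x)\sim\li(x)$. It follows from the work of Littlewood \cite{Littlewood} that $\theta(x)-x$ and $\pi(x)-\li(x)$ are both positive for arbitrarily large $x$. However, Platt and Trudgian \cite{PT} found that both are negative for $2<x\leq 1.39\cdot10^{17}$, and B\"uthe \cite{Buthe} extended this range to $10^{19}$.

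The lowest known crossover of $\theta(x)-x$ is also due to Platt and Trudgian. They proved \cite[Thm 2 and Cor.\ 3]{PT} that $\theta(x)>x$ for more than $10^{152}$ successive integers in
\begin{equation}\label{old}
[\exp(727.951332642),\ \exp(727.951332668)].
\end{equation}
Their method is that of Lehman \cite{Lehman}, which has been applied many times to $\pi(x)-\li(x)$; see \cite{BH,CP,STD,Revers}. For instance, Chao and Plymen \cite{CP} found $10^{154}$ successive integers near $1.4\cdot10^{316}$ with $\pi(x)>\li(x)$. As far as we know, all such counts come from finding one point at which the difference is large, and then noting that it cannot fall quickly. This gives fewer than $\sqrt{x}\approx10^{158}$ integers.

We lower the upper bound in (\ref{old}) and pass this square-root barrier. Put
\[
\mathcal{I}=[\exp(727.951332651),\ \exp(727.951332659)].
\]
\begin{thm}\label{one}
More than $10^{231}$ integers $x\in\mathcal{I}$ satisfy $\theta(x)>x$.
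\end{thm}

Theorem \ref{one} needs the Riemann hypothesis only up to height $3\cdot10^{12}$, where it was verified in \cite{PT21}. Our other theorems use the statement that every non-trivial zero of $\zeta(s)$ has real part $\frac12$. A proof of this, formalised in Lean, was released by Alp\"oge, with Claude, in November 2026; see \cite[Thm 1.1]{Banks}. Given that result, all our theorems are unconditional. Since it is so recent, we mark with (RH) each one that depends on it.

\begin{thm}[RH]\label{two}
The inequality $\theta(x)>x$ holds
\begin{enumerate}
\item[(i)] for more than $10^{292}$ successive integers in $\mathcal{I}$;
\item[(ii)] for more than $1.2\cdot10^{302}$ integers in $\mathcal{I}$;
\item[(iii)] for some $x<\exp(727.9513326586)$.
\end{enumerate}
\end{thm}
There are fewer than $1.2\cdot10^{308}$ integers in $\mathcal{I}$, so (ii) accounts for more than one in a million of them. In the region of Chao and Plymen the same method gives
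\begin{thm}[RH]\label{three}
The interval $[\exp(727.951858),\exp(727.952178)]$ contains more than $10^{295}$ successive integers with $\pi(x)>\li(x)$, and more than $10^{297}$ successive integers with $\theta(x)>x$.
\end{thm}

Ingham \cite{Ingham36} showed that, on the Riemann hypothesis, $\pi(x)-\li(x)$ changes sign in every interval $[X,CX]$ with $C$ a large constant. In \S\ref{all} we prove that long crossovers recur just as regularly.
\begin{thm}[RH]\label{four}
There are positive constants $c_0$, $L_0$ and $X_0$ with the following property. If $X\geq X_0$ and $L_0\leq L\leq\log X$, then there is an $x\in[X,Xe^{L}]$ such that
\[
\theta(y)>y\quad\text{and}\quad\pi(y)>\li(y)\qquad\text{for all}\quad x\leq y\leq x+\frac{c_0Lx}{\log^{4}X}.
\]
\end{thm}
Taking $L=\log X$ gives runs of length $\gg x/\log^{3}x$. This is best possible apart from the power of the logarithm: on the Riemann hypothesis $\psi(y)-y$ changes sign in every interval $[x,19x]$ with $x\geq1$ \cite{MVo}, and $\theta\leq\psi$. We expect that there are runs of length $\gg x$, but we have not been able to prove it. Nor do we improve B\"uthe's lower bound, or exhibit a particular $x$ with $\theta(x)>x$. The gain in the position of the crossover is small; the large gain is in its length.

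No new sum over zeroes is computed here: we use one from \cite{PT} and one from \cite{CP}. The principle that a mean-square estimate can produce long intervals free of sign changes was used by Heath-Brown and Tsang \cite{HBT} in the divisor problem. Mean-square estimates for primes in short intervals go back to Selberg \cite{Selberg}, and we pass from sums to integrals as in Gallagher's proof of the large sieve \cite{Gallagher}.

We write $f=\Os(g)$ to mean $|f|\leq g$. The non-trivial zeroes of $\zeta(s)$ are $\rho=\beta+i\gamma$, counted with multiplicity, and $\widehat{W}(z)=\int W(v)e^{izv}\,dv$.

\section{Outline of argument}\label{outline}
Put
\[
F(u)=e^{-u/2}\{\theta(e^{u})-e^{u}\},\qquad I(W,\omega)=\int W(v)F(\omega+v)\,dv.
\]
Lehman's method shows that $I(W,\omega)>0$ for a Gaussian kernel $W$. We shall change the kernel, and bound the effect of the change on the sum over zeroes. To shorten the interval we fold the tails of the Gaussian inwards. To find a long run we suppose that the points with $F\leq0$ are closely spaced, and move all the mass of the kernel onto them.

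We have $0\leq\psi(x)-\theta(x)-\theta(x^{1/2})<3x^{1/3}$ by \cite[(3.38)]{RS}, and $|\theta(y)-y|\leq10^{-7}y$ for $y\geq e^{200}$ (sharper bounds are in \cite[\S2]{PT} and \cite{BKLNW}). The explicit formula for $\psi(x)$ \cite[Ch.\ IV]{Inghambook} therefore gives
\begin{equation}\label{ef}
F(u)=-1-\sum_{\rho}\frac{e^{(\rho-1/2)u}}{\rho}+\Os(2\cdot10^{-7})
\end{equation}
if $u\geq400$ and $e^{u}$ is not a prime power. The series converges boundedly on compact sets. Hence, for an integrable $W$ of compact support such that $\omega+v\geq400$ on that support,
\begin{equation}\label{efW}
I(W,\omega)=-\int W-\sum_{\rho}\frac{e^{(\rho-1/2)\omega}}{\rho}\widehat{W}(z_\rho)+\Os(2\cdot10^{-7}\|W\|_1).
\end{equation}
Here $z_\rho=(\rho-\frac12)/i$, which equals $\gamma$ when $\beta=\frac12$.

For $Y\geq2\pi e$ we have, by \cite[Lemma 2]{Lehman} and \cite[Lemmas 2.9 and 2.10]{STD},
\begin{equation}\label{sums}
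\sum_{\rho}\frac1{\gamma^{2}}<0.0463,\qquad
\sum_{\gamma>Y}\frac1{\gamma^{2}}<\frac{\log Y}{Y},\qquad
\sum_{0<\gamma\leq Y}\frac1\gamma<\frac1{4\pi}\log^{2}\frac{Y}{2\pi}+1.
\end{equation}
Other sums over zeroes will be handled by
\begin{lem}\label{count}
If $Y\geq14$ and $f\geq0$ is Lipschitz on $[0,Y]$, then
\[
\sum_{0<\gamma\leq Y}f(\gamma)\leq\frac1{2\pi}\int_{14}^{Y}f(t)\log\frac{t}{2\pi}\,dt+2\log Y\left(2\max f+\int_0^{Y}|f'(t)|\,dt\right).
\]
\end{lem}
\begin{proof}
The counting function of the zeroes is $N(t)=\frac{t}{2\pi}\log\frac{t}{2\pi e}+\frac78+Q(t)$, where $|Q(t)|\leq2\log t$ for $t\geq14$ by Backlund \cite{Backlund}. Also $N(14)=0$. Write the sum as $\int_{14}^{Y}f\,dN$ and integrate $\int f\,dQ$ by parts.
\end{proof}
Suppose that $g$ is real, bounded and supported in $[-4\cdot10^{-4},4\cdot10^{-4}]$. By Cauchy's inequality and Plancherel's theorem, $\int_0^{Y}|\widehat g|\leq(\pi Y)^{1/2}\|g\|_2$, and $\int_0^{Y}|\widehat g\,'|$ is at most $4\cdot10^{-4}$ times this bound. Since $1/2\pi+8\cdot10^{-4}<0.16$, Lemma \ref{count} yields
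\begin{equation}\label{planch}
\sum_{0<\gamma\leq Y}|\widehat g(\gamma)|\leq\left\{0.16(\pi Y)^{1/2}\|g\|_2+4\|g\|_1\right\}\log Y.
\end{equation}

We now fold the Gaussian. As in \cite{PT}, let
\[
\alpha=1{,}153{,}308{,}722{,}614{,}227{,}968,\qquad K(v)=\sqrt{\alpha/2\pi}\,e^{-\alpha v^{2}/2},
\]
so that $\widehat K(t)=e^{-t^{2}/2\alpha}$. Put $q(b)=K(b)/(\alpha b)$, and define
\[
W_{a,b}(v)=K(v)+K(2b-v)+K(2a+v)\quad(-a<v<b),
\]
with $W_{a,b}(v)=0$ elsewhere.
\begin{lem}\label{fold}
Let $3.6\cdot10^{-9}\leq a,b\leq5\cdot10^{-9}$. Then $0\leq W_{a,b}\leq4.3\cdot10^{8}$, $\int W_{a,b}\leq1$, and the total variation of $W_{a,b}$ is at most $6K(0)$. Moreover,
\[
\sum_{\rho}\frac{|\widehat W_{a,b}(\gamma)-\widehat K(\gamma)|}{|\gamma|}\leq22\{q(a)+q(b)\}+10^{-20}.
\]
\end{lem}
\begin{proof}
The bounds for size and variation are clear, since $K(0)+2K(3.6\cdot10^{-9})<4.3\cdot10^{8}$. Let $D_b(v)$ equal $K(v)$ for $v>b$, and $-K(2b-v)$ for $v<b$. Away from $-a$ and $b$ we have
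\[
K(v)-W_{a,b}(v)=D_b(v)+D_a(-v)+D(v),
\]
where $D(v)$ is $K(2a+v)$ for $v>b$, is $K(2b-v)$ for $v<-a$, and is zero in between. As $\int D_a=\int D_b=0$ and $D\geq0$, we get $\int W_{a,b}\leq1$. The variation of $D$ is at most $4K(1.08\cdot10^{-8})<2\cdot10^{-20}$. Thus $|\widehat D(t)|\leq2\cdot10^{-20}/|t|$, and by (\ref{sums}) $D$ contributes less than $10^{-20}$ to the sum.

It remains to show that $D_b$ contributes at most $22q$, where $q=q(b)$. Put $\lambda=\alpha b$, so that $4\cdot10^{9}<\lambda<6\cdot10^{9}$, and let $p(y)=\int_{b+y}^{\infty}K$. Since $K(b+y)\leq K(b)e^{-\lambda y}$ we have $p(y)\leq qe^{-\lambda y}$ for $y\geq0$. Now $\widehat D_b(t)=ite^{ibt}f(t)$, where
\[
f(t)=\frac2t\int_0^{\infty}K(b+y)\sin ty\,dy=\frac{2}{t^{2}}\int_0^{\infty}|K'(b+y)|(1-\cos ty)\,dy=2\int_0^{\infty}p(y)\cos ty\,dy.
\]
The second expression shows that $0\leq f(t)\leq4\lambda q/t^{2}$. The third shows, by Fourier inversion and Plancherel's theorem, that
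\[
\max f\leq\frac{2q}{\lambda},\qquad\int_0^{\infty}f=\pi p(0)\leq\pi q,\qquad\int_0^{\infty}|f'|^{2}=2\pi\int_0^\infty y^{2}p(y)^{2}\,dy\leq\frac{\pi q^{2}}{2\lambda^{3}}.
\]
It follows that
\[
\frac1\pi\int_{14}^{\infty}f(t)\log\frac t{2\pi}\,dt\leq q\log\frac{\lambda}{2\pi}+\frac{4\lambda q}{\pi}\int_\lambda^{\infty}\frac{\log(t/\lambda)}{t^{2}}\,dt=q\left(\log\frac{\lambda}{2\pi}+\frac4\pi\right)<21.96q.
\]
Take $Y=10^{20}$. Then $\int_0^{Y}|f'|\leq5\cdot10^{-5}q$, so Lemma \ref{count} gives $2\sum_{0<\gamma\leq Y}f(\gamma)<21.98q$. By (\ref{sums}), $2\sum_{\gamma>Y}f(\gamma)\leq8\lambda q(\log Y)/Y<10^{-7}q$. The lemma follows.
\end{proof}

Next we turn a positive mean value into an interval of positivity. The ranges of the parameters are chosen to suit \S\ref{comp}.
\begin{thm}[RH]\label{run}
Let $727\leq\omega\leq728$, $0<\eta\leq2\cdot10^{-4}$ and $10^{5}\leq M\leq10^{9}$. Let $W$ be supported in $[-\eta,\eta]$, with $0\leq W\leq M$, $\int W\leq1$, and total variation at most $10M$. Suppose that
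\[
I(W,\omega)\geq\tau+m,\qquad\text{where}\quad0\leq\tau\leq10^{-2},\quad3\cdot10^{-4}\leq m\leq10^{-2}.
\]
Put $\delta=m^{2}/(7\cdot10^{8}M)$. Then $F>\tau$ throughout some interval of length $\delta$ contained in $[\omega-\eta-2\delta,\omega+\eta+2\delta]$.
\end{thm}
\begin{proof}
Suppose not. We may then choose, one after another, points $v_0<v_1<\dots<v_n$ with $F(\omega+v_r)\leq\tau$ and
\[
-\eta-\delta\leq v_0\leq-\eta,\qquad0.05\delta\leq v_r-v_{r-1}\leq1.05\delta,\qquad v_{n-1}<\eta\leq v_n.
\]
Put $h=10^{-6}e^{-\omega/2}$, which is less than $0.05\delta$, and define
\[
w_r=\int_{v_{r-1}}^{v_r}W,\qquad V=\frac1h\sum_{r=1}^{n}w_r\mathbf{1}_{(v_r-h,\,v_r]},\qquad\Phi(v)=\int_{-\infty}^{v}(W-V).
\]
Then $\Phi$ vanishes outside $[v_0,v_n]$, and $|\Phi|\leq w_r$ on $[v_{r-1},v_r]$. Let $s=(1.05\delta M)^{1/2}$, so that $s<m/25800$. Since $w_r\leq1.05\delta M$ and $\sum w_r\leq1$,
\begin{equation}\label{norms}
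\sum_r w_r^{2}\leq s^{2},\qquad\|\Phi\|_2^{2}\leq1.05\delta s^{2},\qquad\|\Phi\|_1\leq1.05\delta.
\end{equation}
The hypotheses also give $\delta>1.2\cdot10^{-25}$, $s<4\cdot10^{-7}$ and $\delta<10^{-11}s$.

If $v_r-h<v\leq v_r$ then $\theta(e^{\omega+v})\leq\theta(e^{\omega+v_r})$, whence
\begin{equation}\label{box}
F(\omega+v)\leq\tau e^{h/2}+2e^{(\omega+v_r)/2}\sinh(h/2)\leq\tau+1.1\cdot10^{-6}.
\end{equation}
Thus $I(W-V,\omega)\geq m-1.1\cdot10^{-6}$. Now $\int(W-V)=0$ and $|\widehat W(t)-\widehat V(t)|=|t\widehat\Phi(t)|$, so (\ref{efW}) shows that
\begin{equation}\label{lower}
2\sum_{\gamma>0}|\widehat\Phi(\gamma)|\geq m-1.5\cdot10^{-6}\geq0.99m.
\end{equation}

We shall contradict this. Put $Y_0=10/\delta$ and $Y_1=2/h$, so that $\log Y_0\leq60$ and $\log Y_1\leq379$. By (\ref{planch}) and (\ref{norms}),
\begin{equation}\label{low}
\sum_{0<\gamma\leq Y_0}|\widehat\Phi(\gamma)|\leq60\left\{0.16(10.5\pi)^{1/2}s+4.2\delta\right\}\leq56s.
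\end{equation}
Above $Y_0$ we treat $W$ and $V$ separately. Since $|\widehat W(t)|\leq10M/t$, it follows from (\ref{sums}) that
\begin{equation}\label{Wtail}
\sum_{\gamma>Y_0}\frac{|\widehat W(\gamma)|}{\gamma}\leq60M\delta\leq60s^{2}\leq s.
\end{equation}
For $V$ we have $|\widehat V(t)|/t\leq|P(t)|G(t)$, where
\[
P(t)=\sum_{r=1}^{n}w_re^{iv_rt},\qquad G(t)=\min(1/t,\,Y_1/t^{2}).
\]
Montgomery and Vaughan \cite[Cor.\ 2]{MV} proved that, for real frequencies $v_r$ at least $\Delta$ apart,
\begin{equation}\label{MV}
\int_0^{t}\Big|\sum_r a_re^{iv_ry}\Big|^{2}dy\leq\left(t+\frac{2\pi}{\Delta}\right)\sum_r|a_r|^{2}.
\end{equation}
With $\Delta=0.05\delta$ and Cauchy's inequality this gives $\int_0^{t}|P|\leq s(t+20\pi/\delta)$. Likewise $\int_0^{t}|P'|$ is at most $4\cdot10^{-4}$ times this bound. As $|P|\leq1$, Lemma \ref{count} shows that
\[
\sum_{0<\gamma\leq t}|P(\gamma)|\leq\left\{0.16s\left(t+\frac{20\pi}{\delta}\right)+4\right\}\log t\leq0.16s\left(t+\frac{64}{\delta}\right)\log t
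\]
for $t\geq14$. We now sum by parts, noting that $|G'(t)|$ is $t^{-2}$ for $t<Y_1$ and $2Y_1t^{-3}\leq2t^{-2}$ for $t>Y_1$. This gives
\begin{equation}\label{high}
\begin{split}
\sum_{\gamma>Y_0}\frac{|\widehat V(\gamma)|}{\gamma}&\leq0.16s\int_{Y_0}^{\infty}\left(t+\frac{64}{\delta}\right)|G'(t)|\log t\,dt\\
&\leq0.16s\left\{\tfrac12\log^{2}Y_1+2(\log Y_1+1)+12.8(\log Y_0+1)\right\}\leq11740s.
\end{split}
\end{equation}
Adding (\ref{low}), (\ref{Wtail}) and (\ref{high}), we find that $2\sum_{\gamma>0}|\widehat\Phi(\gamma)|\leq23600s<0.92m$, contrary to (\ref{lower}).
\end{proof}

Finally, we need to pass from $\theta(x)$ to $\pi(x)$.
\begin{lem}[RH]\label{pili}
If $u\geq727$ and $F(u)>2.07/u$, then $\pi(e^{u})>\li(e^{u})$.
\end{lem}
\begin{proof}
Let $\phi(y)=e^{y/2}/y^{2}$. By partial summation,
\[
\pi(e^{u})-\li(e^{u})=uF(u)\phi(u)+\int_{\log2}^{u}F(y)\phi(y)\,dy+\frac{2}{\log2}-\li(2),
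\]
and the constant term is positive. Schoenfeld \cite[Thm 10]{Schoenfeld} showed that $|F(y)|\leq y^{2}/8\pi$ for $e^{y}\geq599$, so the range $y\leq400$ contributes $\Os(e^{200})=\Os(10^{-9}\phi(u))$. For $y\geq400$ we have $\phi'\geq0.495\phi$, whence $\int_{400}^{u}\phi\leq2.021\phi(u)$. Integration by parts gives
\[
\left|\int_{400}^{u}\frac{e^{\rho y}}{y^{2}}\,dy\right|\leq\frac1{|\rho|}\left\{\phi(u)+\phi(400)+\frac{2}{400}\int_{400}^{u}\phi\right\}\leq\frac{1.011\phi(u)}{|\rho|}.
\]
By (\ref{ef}) and (\ref{sums}) the whole integral is at least $-(2.022+1.011\cdot0.0463)\phi(u)>-2.07\phi(u)$.
\end{proof}

\section{Computations}\label{comp}

\subsection{Locating a crossover}
Let $\omega_0=727.951332655$ and $T=6{,}970{,}346{,}000$. Using interval arithmetic, Platt and Trudgian \cite[\S3.1.5]{PT} proved that
\begin{equation}\label{datum}
-\sum_{|\gamma|\leq T}\frac{e^{i\gamma\omega_0}}{\rho}\widehat K(\gamma)\geq1.0013360277.
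\end{equation}
For the remaining zeroes there is the estimate of Lehman \cite[\S4]{Lehman},
\begin{equation}\label{tail}
\sum_{|\gamma|>T}\frac{e^{-\gamma^{2}/2\alpha}}{|\gamma|}\leq e^{-T^{2}/2\alpha}\left\{\frac{\alpha}{\pi T^{2}}\log\frac{T}{2\pi}+\frac{8\log T}{T}+\frac{4\alpha}{T^{3}}\right\},
\end{equation}
whose right side is less than $10^{-9}$ here. Every $x\in\mathcal{I}$ exceeds $1.397\cdot10^{316}$. We shall use the following values of $q$.
\begin{center}
\begin{tabular}{lcccc}
\toprule
$10^{9}b$&$3.6$&$3.86$&$3.99$&$5$\\
\midrule
Upper bound for $q(b)$&$5.87\cdot10^{-5}$&$1.79\cdot10^{-5}$&$9.6\cdot10^{-6}$&$5\cdot10^{-8}$\\
\bottomrule
\end{tabular}
\end{center}

\subsubsection{Choosing the kernel}
In proving Theorem \ref{one} we must allow for zeroes off the critical line above $H=3\cdot10^{12}$. Following B\"uthe, we suppress them with Logan's function
\[
\ell(t)=\frac{c}{\sinh c}\cdot\frac{\sinh\sqrt{c^{2}-\epsilon^{2}t^{2}}}{\sqrt{c^{2}-\epsilon^{2}t^{2}}}.
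\]
This is the Fourier transform of an even probability density $k$ supported in $[-\epsilon,\epsilon]$. For $x>1$, $0<\epsilon\leq10^{-3}$ and $c\geq3$ we have \cite[Prop.\ 3]{Buthe}
\begin{equation}\label{logan}
\sum_{|\gamma|>c/\epsilon}\left|\frac{\ell(z_\rho)x^{\rho}}{\ell(i/2)\rho}\right|\leq0.16\,\frac{x+1}{\sinh c}\,e^{0.71\sqrt{c\epsilon}}\log(3c)\log(c/\epsilon).
\end{equation}
We take $c=390$ and $\epsilon=1.3\cdot10^{-10}$, so that $c/\epsilon=H$. We then put $W=W_{b,b}*k$ with $b=3.86\cdot10^{-9}$. This kernel is supported in $|v|\leq3.99\cdot10^{-9}$, and it satisfies $0\leq W\leq4.3\cdot10^{8}$ and $\int W\leq1$.

\subsubsection{Results}
We estimate the sum in (\ref{efW}) at $\omega=\omega_0$. Since $|\widehat W_{b,b}(z_\rho)|\leq e^{b/2}$ and $\ell(i/2)\leq e^{\epsilon/2}$, (\ref{logan}) shows that the zeroes with $|\gamma|>H$ contribute $\Os(10^{-9})$.

The other zeroes lie on the critical line \cite{PT21}. For these we write
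\[
\widehat W=\widehat K\ell+(\widehat W_{b,b}-\widehat K)\ell,
\]
where $|\ell(\gamma)|\leq1$. By Lemma \ref{fold} the second term contributes $\Os(7.88\cdot10^{-4})$. By (\ref{tail}) the first term contributes $\Os(10^{-9})$ in the range $T<|\gamma|\leq H$.

It remains to remove the factor $\ell$ when $|\gamma|\leq T$. The variance of $k$ is
\[
-\ell''(0)=\frac{\epsilon^{2}}{c}\left(\coth c-\frac1c\right)<\frac{\epsilon^{2}}{c},
\]
so $0\leq1-\ell(t)\leq\epsilon^{2}t^{2}/2c$ for real $t$. The function $f(t)=t\widehat K(t)$ has $\int_0^\infty f=\alpha$, $\max f\leq\sqrt\alpha$ and $\int_0^\infty|f'|\leq2\sqrt\alpha$. Lemma \ref{count} therefore gives $\sum_{0<\gamma\leq T}\gamma\widehat K(\gamma)\leq3.32\alpha$. Hence removing $\ell$ costs at most $3.32\alpha\epsilon^{2}/c<1.66\cdot10^{-4}$. With (\ref{datum}) we conclude that
\begin{equation}\label{mean1}
I(W,\omega_0)\geq0.001336-7.88\cdot10^{-4}-1.66\cdot10^{-4}-10^{-6}>3.8\cdot10^{-4}.
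\end{equation}

Let $J$ be the number of integers in $\mathcal{I}$ at which $\theta(x)>x$, and suppose that $J\leq10^{231}$. Take $x=e^{\omega_0+v}$ with $v$ in the support of $W$, and let $n=\lfloor x\rfloor$. Then $n$ lies in $\mathcal{I}$, more than $10^{300}$ from either end, and $\theta(x)-x\leq\theta(n)-n$. If $\theta(n)-n>J$, then all of $n,n+1,\dots,n+J$ would be counted by $J$, which is absurd. So for these $x$ the difference $\theta(x)-x$ is at most $J$, and it is positive only on a set of measure at most $J$. Changing the variable from $v$ to $x$ gives
\[
I(W,\omega_0)\leq\frac{4.3\cdot10^{8}J^{2}}{(1.397\cdot10^{316})^{3/2}}<2.7\cdot10^{-4}.
\]
This contradicts (\ref{mean1}), and Theorem \ref{one} is proved.

\subsection{The length of the crossover}\label{length}
From now on we use the Riemann hypothesis, and have no need of $k$. Put
\[
S_{a,b}(\omega)=-1-\sum_{\rho}\frac{e^{i\gamma\omega}}{\rho}\widehat W_{a,b}(\gamma).
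\]
By (\ref{efW}), (\ref{datum}), (\ref{tail}) and Lemma \ref{fold},
\begin{equation}\label{S}
I(W_{a,b},\omega)\geq S_{a,b}(\omega)-2\cdot10^{-7}\quad(\omega\geq401),\qquad S_{a,b}(\omega_0)\geq0.001336-22\{q(a)+q(b)\}.
\end{equation}
The choice $a=5\cdot10^{-9}$, $b=3.6\cdot10^{-9}$ gives $I(W_{a,b},\omega_0)>4\cdot10^{-5}$. Hence $F(u)>0$ for some $u<\omega_0+3.6\cdot10^{-9}$, which is Theorem \ref{two}(iii).

\subsubsection{Successive integers}
Now let $W=W_{b,b}$ with $b=3.99\cdot10^{-9}$. Then (\ref{S}) gives $I(W,\omega_0)>9.1\cdot10^{-4}$. Apply Theorem \ref{run} with $\eta=b$, $M=4.3\cdot10^{8}$, $\tau=0$ and $m=9\cdot10^{-4}$. We have $\delta>2.6\cdot10^{-24}$, so $\theta(x)>x$ throughout a subinterval of $\mathcal{I}$ of length at least $1.397\cdot10^{316}\delta>3\cdot10^{292}$. This proves Theorem \ref{two}(i).

\subsubsection{Counting all the integers}
Keep the same $W$. Let $g(v)=W(v)$ if $F(\omega_0+v)>0$, and let $g(v)=0$ otherwise. Then (\ref{efW}) shows that
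\begin{equation}\label{gsum}
9.1\cdot10^{-4}<I(W,\omega_0)\leq I(g,\omega_0)\leq2\sum_{\gamma>0}\frac{|\widehat g(\gamma)|}{\gamma}.
\end{equation}
Suppose that $\|g\|_1\leq4\cdot10^{-6}$. Then $\|g\|_2^{2}\leq M\|g\|_1\leq1720$. By (\ref{sums}), the zeroes up to $Y=10^{15}$ contribute at most $2\cdot87\|g\|_1<7\cdot10^{-4}$ to the right side of (\ref{gsum}). By (\ref{planch}) and partial summation, the rest contribute at most
\[
2\int_{Y}^{\infty}\frac{12\,t^{1/2}\log t}{t^{2}}\,dt=\frac{48(\log Y+2)}{Y^{1/2}}<6\cdot10^{-5}.
\]
This contradicts (\ref{gsum}), so $\|g\|_1>4\cdot10^{-6}$. The set of $|v|<b$ with $F(\omega_0+v)>0$ therefore has measure greater than $4\cdot10^{-6}/M>9.3\cdot10^{-15}$. The corresponding $x$ have measure greater than $1.29\cdot10^{302}$. For each of them $n=\lfloor x\rfloor$ lies in $\mathcal{I}$ and satisfies $\theta(n)>n$. This proves Theorem \ref{two}(ii).

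\subsection{The region of Chao and Plymen}
In this subsection only, we take
\[
\omega=727.952018,\qquad\alpha=1.34\cdot10^{11},\qquad T=1131944.47182487,
\]
and define $K$ with this $\alpha$. Chao and Plymen \cite[\S3]{CP} showed that the left side of (\ref{datum}), with these parameters, exceeds $1.006569-3.1\cdot10^{-5}$; the subtracted term is their allowance for numerical error. The right side of (\ref{tail}) is now less than $0.003381$.

Let $W$ be the restriction of $K$ to $|v|\leq\eta=1.5\cdot10^{-4}$. The variation of $K-W$ is $4K(\eta)<10^{-100}$, so $|\widehat K(t)-\widehat W(t)|\leq10^{-100}/|t|$. It follows from (\ref{efW}) and (\ref{sums}) that $I(W,\omega)>0.00315$.

We apply Theorem \ref{run} twice, with $M=1.461\cdot10^{5}$. First take $\tau=0.00285$ and $m=3\cdot10^{-4}$, which gives $\delta>8.8\cdot10^{-22}$. Since $\tau>2.07/727$, Lemma \ref{pili} shows that $\pi(x)>\li(x)$ throughout an interval of length greater than $1.2\cdot10^{295}$. Next take $\tau=0$ and $m=0.00315$, which gives $\delta>9.7\cdot10^{-20}$. Then $\theta(x)>x$ throughout an interval of length greater than $1.3\cdot10^{297}$. This proves Theorem \ref{three}.

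\section{Crossovers at every height}\label{all}
We now prove Theorem \ref{four}. Let $b=3.99\cdot10^{-9}$, as in \S\ref{length}. Since $W_{b,b}$ has bounded variation, the series for $S_{b,b}(\omega)$ converges absolutely, and so is uniformly almost periodic in $\omega$. Its value at $\omega_0$ exceeds $9\cdot10^{-4}$. Hence every interval of a certain fixed length contains an $\omega$ with $S_{b,b}(\omega)>8\cdot10^{-4}$.

Write $U=\log X$, $\tau=10^{-4}$ and $\delta=c_0L/U^{4}$. Implied constants below do not depend on $c_0$, and $X$ is large in terms of $c_0$. If $L_0$ is large enough, we can choose $R\asymp L$ such points $\omega_1,\dots,\omega_R$ in $[U+1,U+L-1]$, at least $1$ apart. Put
\[
\omega=U+L/2,\qquad W(v)=\sum_{j=1}^{R}W_{b,b}(\omega+v-\omega_j).
\]
Then $0\leq W\ll1$, $\int W\leq R$ and $|\widehat W(t)|\ll L/|t|$. By (\ref{S}), $I(W,\omega)\geq7\cdot10^{-4}R$.

Suppose that every interval of length $\delta$ in $[U,U+L]$ contains a point at which $F\leq\tau$. Construct $v_r$, $w_r$, $V$, $\Phi$ and $P$ as in the proof of Theorem \ref{run}, now with $\eta=(L-1)/2$ and $h=10^{-6}e^{-U}$. Since $U+L\leq2U$, the bound (\ref{box}) still holds. With $s=(\delta L)^{1/2}$, the analogues of (\ref{norms}) and (\ref{lower}) are
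\begin{equation}\label{analog}
\sum_r w_r^{2}\ll s^{2},\qquad\|\Phi\|_2^{2}\ll\delta s^{2},\qquad2\sum_{\gamma>0}|\widehat\Phi(\gamma)|\geq5\cdot10^{-4}R\gg L.
\end{equation}

The support of $W$ is now long, so we need a substitute for Lemma \ref{count}. Let $t\geq14$. It follows from Montgomery's pair correlation theorem \cite{Montgomery} that there are $O(t\log t)$ pairs $0<\gamma,\gamma'\leq t$ with $|\gamma-\gamma'|\leq1/\log t$. Cover $(0,t]$ by consecutive intervals $B_j$ of length $1/L$, and let $n_j$ be the number of $\gamma\leq t$ in $B_j$. Splitting each $B_j$ into at most $1+(\log t)/L$ pieces of length at most $1/\log t$, we find by Cauchy's inequality that
\[
\sum_j n_j^{2}\ll t\log t\left(1+\frac{\log t}{L}\right)\ll\frac{t(U+\log t)^{2}}{L}.
\]
Any continuously differentiable $f$ satisfies $\max_{B_j}|f|^{2}\ll L\int_{B_j}(|f|^{2}+L^{-2}|f'|^{2})$. Another application of Cauchy's inequality gives
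\begin{equation}\label{sieve}
\sum_{0<\gamma\leq t}|f(\gamma)|\ll t^{1/2}(U+\log t)\left\{\int_0^{t+1}\left(|f|^{2}+L^{-2}|f'|^{2}\right)\right\}^{1/2}.
\end{equation}

Both $\Phi$ and the points $v_r$ are confined to $|v|\leq L$. Taking $f=\widehat\Phi$ and $t=1/\delta$ in (\ref{sieve}), and using Plancherel's theorem, we get
\[
\sum_{0<\gamma\leq1/\delta}|\widehat\Phi(\gamma)|\ll\delta^{-1/2}U\|\Phi\|_2\ll sU.
\]
Taking $f=P$ and using (\ref{MV}), we get $\sum_{0<\gamma\leq t}|P(\gamma)|\ll st(U+\log t)$ for $t\geq1/\delta$. Since $\log(2/h)\ll U$, partial summation as in (\ref{high}) shows that $\sum_{\gamma>1/\delta}|\widehat V(\gamma)|/\gamma\ll sU^{2}$. Lastly, (\ref{sums}) gives $\sum_{\gamma>1/\delta}|\widehat W(\gamma)|/\gamma\ll L\delta\log(1/\delta)$. Inserting these three bounds in (\ref{analog}) yields
\[
L\ll sU^{2}+L\delta\log(1/\delta)=L\left\{c_0^{1/2}+\delta\log(1/\delta)\right\}.
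\]
This is false if $c_0$ is small and $X$ is large.

Hence $F>\tau$ throughout some interval $[u,u+\delta]\subset[U,U+L]$. For $X$ large we have $\tau>2.07/U$, so Lemma \ref{pili} applies at each point of this interval. Theorem \ref{four} follows on taking $x=e^{u}$.

\end{document}
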